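\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Radial scattering in NLS and gHartree equations]
{A direct proof of radial scattering for the focusing NLS and generalized Hartree equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the focusing nonlinear Schr\"odinger and generalized Hartree equations in the inter-critical regime in dimensions $N\ge3$. Radial $H^1$ solutions below the ground state are known to scatter. The existing proofs use either concentration-compactness or, after Dodson and Murphy, a time-averaged Morawetz estimate followed by a scattering criterion of the type introduced by Tao.

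We give a shorter proof that needs neither. With the weight $R\sqrt{R^2+|x|^2}$, the Morawetz inequality has a single error term, and the endpoint Strichartz estimate absorbs it at one fixed radius $R$. This gives a global space-time bound directly. One argument covers both equations and the whole inter-critical range.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge3$. We study the focusing nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{NLS}
iu_t+\Delta u+|u|^{p-1}u=0,\qquad p>1,
\end{equation}
and the focusing generalized Hartree (gHartree) equation
\begin{equation}\label{gH}
iu_t+\Delta u+\big(|x|^{-(N-\gamma)}\ast|u|^p\big)|u|^{p-2}u=0,\qquad p\ge2,\quad 0<\gamma<N,
\end{equation}
on $\R\times\R^N$, with data $u(0)=u_0\in H^1(\R^N)$. We write both as $iu_t+\Delta u+F(u)=0$, and $\|\cdot\|_b$ stands for the norm of $L^b(\R^N)$.

The potential term $P(f)=\int F(f)\bar f\,dx$ is nonnegative and homogeneous of degree $\ell$, where $\ell=p+1$ for \eqref{NLS} and $\ell=2p$ for \eqref{gH}. The conserved mass and energy are
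$$
M[u]=\|u\|_2^2,\qquad E[u]=\frac12\|\nabla u\|_2^2-\frac1\ell P(u).
$$
The scaling of each equation preserves the $\dot H^s$ norm, with
$$
s=\frac N2-\frac2{p-1}\ \text{ for \eqref{NLS}},\qquad
s=\frac N2-\frac{\gamma+2}{2(p-1)}\ \text{ for \eqref{gH}}.
$$
We always assume $0<s<1$. A global solution \emph{scatters in $H^1$} if there are $u_\pm\in H^1$ such that $\|u(t)-e^{it\Delta}u_\pm\|_{H^1}\to0$ as $t\to\pm\infty$.

The threshold for scattering is set by a ground state $Q$, that is, a solution of $-Q+\Delta Q+F(Q)=0$ which optimizes the Gagliardo--Nirenberg inequality \eqref{GN} below. For \eqref{NLS} it is the unique positive radial solution \cite{W83,K89}. For \eqref{gH} see \cite{MS13,AR}. In that case any ground state may be used, since the quantities in our hypotheses are determined by the sharp constant in \eqref{GN}.

Holmer and Roudenko \cite{HR08} proved scattering below this threshold for the radial 3d cubic NLS, by the concentration-compactness method of Kenig and Merle \cite{KM06}. The same method handles nonradial data and other powers \cite{DHR08,FXC11,AN13,G14}, as well as the gHartree equation \cite{AR}.

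Dodson and Murphy \cite{DM17} found a simpler route in the radial case. A virial/Morawetz estimate shows that the mass leaves every ball along a sequence of times, and a criterion of Tao \cite{T04} turns this into scattering. Arora \cite{A19} carried out this plan for \eqref{NLS} and \eqref{gH} in the generality considered here. For variants see \cite{DM18,ADM20,GS19,C21,M21}. In these works the Morawetz estimate gives only averaged decay. It is followed by a second argument, in which the Duhamel integral is split into the recent and the distant past.

Our aim is to remove that second argument and to simplify the first. We prove the following two results, which are the main theorems of \cite{A19}.

\begin{theorem}[NLS]\label{main1}
Let $N\ge3$ and $1+\frac4N<p<1+\frac4{N-2}$. Suppose that $u_0\in H^1(\R^N)$ is radial and satisfies
\begin{equation}\label{hyp}
M[u_0]^{1-s}E[u_0]^s<M[Q]^{1-s}E[Q]^s,\qquad
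\|u_0\|_2^{1-s}\|\nabla u_0\|_2^s<\|Q\|_2^{1-s}\|\nabla Q\|_2^s.
\end{equation}
Then the solution of \eqref{NLS} with data $u_0$ is global and scatters in $H^1$.
\end{theorem}

\begin{theorem}[gHartree]\label{main2}
Let $N\ge3$, $0<\gamma<N$, $p\ge2$ and $1+\frac{\gamma+2}N<p<1+\frac{\gamma+2}{N-2}$. Suppose that $u_0\in H^1(\R^N)$ is radial and satisfies \eqref{hyp}. Then the solution of \eqref{gH} with data $u_0$ is global and scatters in $H^1$.
\end{theorem}

The proof compares two powers of the single function $y(t)=\|u(t)\|_r$. Here $(q,r)$ is a Strichartz pair, fixed in \eqref{exps}, with $q<\ell$. The endpoint Strichartz estimate gives
\begin{equation}\label{S}
\int_0^Ty^q\,dt\le C_0\Big(1+\int_0^Ty^\ell\,dt\Big),
\end{equation}
and the Morawetz inequality gives, for every $\eta>0$,
\begin{equation}\label{M}
\int_0^Ty^\ell\,dt\le C_\eta+\eta\int_0^Ty^q\,dt.
\end{equation}
The constants do not depend on $T$. Taking $\eta$ small shows that $u\in L^q_tL^r_x$ globally in time, and scattering follows at once.

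Two features distinguish \eqref{M} from the estimates in \cite{DM17,A19}.
\begin{itemize}
\item The error is $\eta y^q$ instead of a small constant. It can therefore be absorbed by \eqref{S}, and the radius in the weight need not grow with $T$.
\item The Hessian of our weight lies between $0$ and the identity, and its bilaplacian is negative. Hence the nonlinear term, local or not, is bounded by the one in the ordinary virial identity. We need no cutoffs and no division of $\R^N\times\R^N$ into regions.
\end{itemize}

\begin{remark}
The bound on $\|u\|_{L^q_tL^r_x}$ depends only on the mass and the energy, as in \cite{HR08,ADM20}, whereas the bounds in \cite{DM17} depend on the profile of $u_0$. It is not explicit, because we choose the radius using the compactness of the radial Sobolev embedding. This is also the only use of radial symmetry.
\end{remark}

\begin{remark}
Several ingredients are borrowed. Morawetz estimates for NLS go back to Lin and Strauss \cite{LS78}, and $\sqrt{1+|x|^2}$ is the usual smoothing of their weight. Weights that pass from quadratic to linear growth come from Ogawa and Tsutsumi \cite{OT91}, and were applied to this problem in \cite{DM17}. Lemma \ref{trap} is the energy trapping of \cite{HR08,AR}, and Lemma \ref{scat} is a standard argument \cite{C03}. Controlling the $L^{2Np/(N+\gamma)}$ norm in the gHartree case follows \cite{A19}. Absorbing Morawetz errors by long-time Strichartz bounds is familiar from the study of minimal counterexamples to critical problems \cite{D12,KV12}. In that setting Su and Zhao \cite{SZ26} recently used a convex weight with an adjustable radius, and closed a Morawetz estimate jointly with a bound for the nonlinearity. What we add is the pair of inequalities \eqref{S}--\eqref{M}, valid for every radial solution below the threshold.
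\end{remark}

Section \ref{pre} collects the standard tools and proves \eqref{S}. Section \ref{var} contains the coercivity estimates. Both sections treat the two equations together. We prove Theorem \ref{main1} in Section \ref{pfNLS}, and Section \ref{pfgH} supplies the one further computation needed for Theorem \ref{main2}.

\section{Preliminaries}\label{pre}

Implicit constants may depend on $N$, $p$, $\gamma$, and on a bound for the $H^1$ norm whenever one is in force. Primes denote H\"older conjugates. Put $2^*=\frac{2N}{N-2}$ and $2_*=\frac{2N}{N+2}$, and define
\begin{equation}\label{exps}
r=\begin{cases}p+1&\text{for \eqref{NLS},}\\[2pt] \frac{2Np}{N+\gamma}&\text{for \eqref{gH},}\end{cases}
\qquad \lambda=\frac N2-\frac Nr,\qquad q=\frac2\lambda .
\end{equation}
Then $\lambda\ell$ equals $\frac{N(p-1)}2$ for \eqref{NLS} and $N(p-1)-\gamma$ for \eqref{gH}. In both cases $\lambda\ell=2+s(\ell-2)$. So $0<s<1$ means $2<\lambda\ell<\ell$, which gives
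$$
2<q<\ell,\qquad 2<r<2^*.
$$
By H\"older's inequality,
\begin{equation}\label{interp}
\|f\|_r\le\|f\|_2^{1-\lambda}\|f\|_{2^*}^\lambda .
\end{equation}

We use the following classical facts, besides the Sobolev inequality.

\emph{Strichartz estimates} \cite{KT98}. Let each of $(q_1,r_1)$ and $(q_2,r_2)$ be one of the pairs $(\infty,2)$, $(q,r)$, $(2,2^*)$. If $iw_t+\Delta w+G=0$ on an interval $J\ni t_0$, then, with a constant independent of $J$,
\begin{equation}\label{stri}
\|w\|_{L^{q_1}(J;L^{r_1})}\lesssim\|w(t_0)\|_2+\|G\|_{L^{q_2'}(J;L^{r_2'})}.
\end{equation}

\emph{Hardy--Littlewood--Sobolev inequality} \cite{L83}. For $b=\frac{2N}{N+\gamma}$,
\begin{equation}\label{HLS}
\big\||x|^{-(N-\gamma)}\ast h\big\|_{b'}\lesssim\|h\|_b .
\end{equation}

\emph{Radial compactness} \cite{S77}. The embedding $H^1_{\rm rad}(\R^N)\subset L^r(\R^N)$ is compact.

\emph{Local theory} (\cite[Chapter 4]{C03}, \cite{AR}). Each $u_0\in H^1$ gives a unique maximal solution $u\in C(I;H^1)\cap L^q_{\rm loc}(I;W^{1,r})$. It conserves $M$ and $E$, and it is global if it stays bounded in $H^1$. By uniqueness, it is radial if $u_0$ is.

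\begin{lemma}\label{nonlin}
The map $F:L^r\to L^{r'}$ is continuous, and
\begin{equation}\label{F1}
\|F(f)\|_{r'}\lesssim\|f\|_r^{\ell-1},\qquad
\|\nabla F(f)\|_{r'}\lesssim\|f\|_r^{\ell-2}\|\nabla f\|_r .
\end{equation}
In particular, $P$ is continuous on $L^r$ and $P(f)\lesssim\|f\|_r^\ell$. Moreover,
\begin{equation}\label{F2}
\|F(f)\|_{2_*}^2\lesssim\|f\|_{H^1}^{\ell-2}\|f\|_r^\ell .
\end{equation}
\end{lemma}

\begin{proof}
Let $r_c=\frac{2N}{N-2s}$. Since $2<r_c<2^*$, we have $\|f\|_{r_c}\lesssim\|f\|_{H^1}$.

For \eqref{NLS}, continuity and \eqref{F1} follow from H\"older's inequality. Here $r_c=\frac{N(p-1)}2$, and \eqref{F2} follows from
$$
\big\||f|^p\big\|_{2_*}^2\le\big\||f|^{\frac{p-1}2}\big\|_N^2\,\big\||f|^{\frac{p+1}2}\big\|_2^2=\|f\|_{r_c}^{p-1}\|f\|_r^{p+1}.
$$

For \eqref{gH}, put $W=|x|^{-(N-\gamma)}\ast|f|^p$. Since $r=pb$, \eqref{HLS} gives
$$
\|W\|_{b'}\lesssim\|f\|_r^p,\qquad\|\nabla W\|_{b'}\lesssim\|f\|_r^{p-1}\|\nabla f\|_r,
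$$
and $W\in L^{b'}$ depends continuously on $f\in L^r$. Continuity of $F$ and \eqref{F1} now follow from the product rule and H\"older's inequality, as $p\ge2$ and $\frac1{r'}=\frac1{b'}+\frac{p-1}r$. Finally, $r_c=\frac{2N(p-1)}{\gamma+2}$, so that $\frac1{2_*}=\frac1{b'}+\frac{p-1}{r_c}$ and
$$
\|F(f)\|_{2_*}\le\|W\|_{b'}\|f\|_{r_c}^{p-1}\lesssim\|f\|_r^p\|f\|_{r_c}^{p-1}.\qedhere
$$
\end{proof}

In the next two lemmas $u$ is any global solution of \eqref{NLS} or \eqref{gH} that is bounded in $H^1$.

\begin{lemma}[Long-time Strichartz bound]\label{long}
There is $C_0>0$, depending only on the $H^1$ bound for $u$, such that for all $T>0$
$$
\int_0^T\|u\|_r^q\,dt\le C_0\Big(1+\int_0^T\|u\|_r^\ell\,dt\Big).
$$
\end{lemma}

\begin{proof}
We apply in turn \eqref{interp} with $\lambda q=2$, the estimate \eqref{stri} with both pairs equal to $(2,2^*)$, and \eqref{F2}:
$$
\int_0^T\|u\|_r^q\,dt\lesssim\int_0^T\|u\|_{2^*}^2\,dt
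\lesssim1+\int_0^T\|F(u)\|_{2_*}^2\,dt\lesssim1+\int_0^T\|u\|_r^\ell\,dt.\qedhere
$$
\end{proof}

\begin{lemma}\label{scat}
If $u\in L^q([0,\infty);L^r)$, then $e^{-it\Delta}u(t)$ converges in $H^1$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
Since $\|u(t)\|_r$ is bounded and $\ell>q$, \eqref{F1} gives $\|F(u)\|_{W^{1,r'}}\lesssim\|u\|_r^{q-2}\|u\|_{W^{1,r}}$. Let $J=[T,T']$. By H\"older's inequality in time, and by \eqref{stri} applied to $u$ and $\nabla u$,
\begin{align*}
\|F(u)\|_{L^{q'}(J;W^{1,r'})}&\lesssim\|u\|_{L^q(J;L^r)}^{q-2}\|u\|_{L^q(J;W^{1,r})}\\
&\lesssim\|u\|_{L^q([T,\infty);L^r)}^{q-2}\big(1+\|F(u)\|_{L^{q'}(J;W^{1,r'})}\big).
\end{align*}
These norms are finite by the local theory. As $q>2$, we can fix $T$ so large that the last term is absorbed on the left. Letting $T'\to\infty$ gives $F(u)\in L^{q'}([T,\infty);W^{1,r'})$. Applying \eqref{stri} to $u(t)-e^{i(t-t_1)\Delta}u(t_1)$ and its gradient, we get
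$$
\|e^{-it_2\Delta}u(t_2)-e^{-it_1\Delta}u(t_1)\|_{H^1}\lesssim\|F(u)\|_{L^{q'}([t_1,t_2];W^{1,r'})}\to0
$$
as $t_2>t_1\to\infty$.
\end{proof}

\section{Variational analysis}\label{var}

Put $\kappa=s(\ell-2)$, so that $\lambda\ell=2+\kappa$. The sharp Gagliardo--Nirenberg inequality reads
\begin{equation}\label{GN}
P(f)\le C_{GN}\|f\|_2^{(1-s)(\ell-2)}\|\nabla f\|_2^{2+\kappa},\qquad f\in H^1.
\end{equation}
Equality holds at $Q$, and $Q$ satisfies the Pohozaev identity $\|\nabla Q\|_2^2=\lambda P(Q)$. See \cite{W83} for \eqref{NLS} and \cite{AR} for \eqref{gH}.

From now on $u_0$ is radial and satisfies \eqref{hyp}, and $u$ is the corresponding solution. We may assume $m_0:=\|u_0\|_2>0$.

\begin{lemma}[Energy trapping]\label{trap}
There are $m_1,\delta>0$, depending only on $M[u_0]$ and $E[u_0]$, such that $u$ is global and stays in the set
$$
\K=\{f\in H^1_{\rm rad}:\ \|f\|_2\le m_0,\ \|\nabla f\|_2\le m_1\},
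$$
and
\begin{equation}\label{coer}
\|\nabla f\|_2^2-\lambda P(f)\ge\delta\|f\|_r^\ell\qquad\text{for all }f\in\K.
\end{equation}
\end{lemma}

\begin{proof}
Define $z_*>0$ by $m_0^{1-s}z_*^s=\|Q\|_2^{1-s}\|\nabla Q\|_2^s$. Evaluating \eqref{GN} at $Q$ gives $\lambda C_{GN}m_0^{(1-s)(\ell-2)}=z_*^{-\kappa}$. Hence, whenever $\|f\|_2\le m_0$,
\begin{equation}\label{GN2}
\lambda P(f)\le\big(\|\nabla f\|_2/z_*\big)^\kappa\|\nabla f\|_2^2 ,
\end{equation}
and therefore
$$
E[f]\ge g(\|\nabla f\|_2),\qquad g(z):=z^2\Big(\frac12-\frac{(z/z_*)^\kappa}{2+\kappa}\Big).
$$
The function $g$ vanishes at $0$ and increases strictly on $[0,z_*]$. The Pohozaev identity shows that $g(z_*)/z_*^2=E[Q]/\|\nabla Q\|_2^2$. So \eqref{hyp} says exactly that $E[u_0]<g(z_*)$ and $\|\nabla u_0\|_2<z_*$; the latter also forces $E[u_0]>0$.

Choose $m_1\in(0,z_*)$ with $g(m_1)=E[u_0]$. By the conservation laws, $\|\nabla u(t)\|_2$ never lies in $(m_1,z_*]$. By continuity it stays in $[0,m_1]$. Thus $u$ is global and stays in $\K$.

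For $f\in\K$, \eqref{GN2} bounds the left side of \eqref{coer} from below by $(1-(m_1/z_*)^\kappa)\|\nabla f\|_2^2$. By \eqref{interp} and the Sobolev inequality, $\|f\|_r^\ell\lesssim\|\nabla f\|_2^{2+\kappa}\lesssim\|\nabla f\|_2^2$. This proves \eqref{coer}.
\end{proof}

The Morawetz identity controls only a weighted kinetic energy. For $R>0$ let
$$
\omega_R(x)=\big(1+|x|^2/R^2\big)^{-1/2},\qquad D_R(f)=\int\omega_R^3|\nabla f|^2\,dx .
$$
The next lemma says that \eqref{coer} survives this weight, up to an error of the form that Lemma \ref{long} can absorb.

\begin{lemma}[Weighted coercivity]\label{wcoer}
For every $\eta>0$ there is $R>0$, depending only on $\eta$, $M[u_0]$ and $E[u_0]$, such that
$$
D_R(f)-\lambda P(f)\ge\delta\|f\|_r^\ell-\eta\|f\|_r^q\qquad\text{for all }f\in\K.
$$
\end{lemma}

\begin{proof}
If not, then for each integer $n\ge1$ there is $f_n\in\K$ with
\begin{equation}\label{contra}
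D_n(f_n)+\eta\|f_n\|_r^q<\lambda P(f_n)+\delta\|f_n\|_r^\ell .
\end{equation}
The right side is at most $C\|f_n\|_r^\ell$, and $\ell>q$. Hence $\|f_n\|_r\ge c>0$ for all $n$. By radial compactness, a subsequence converges weakly in $H^1$ and strongly in $L^r$ to some $f\in\K$, and $f\ne0$.

Since $0\le\omega_n\le1$ and $\omega_n\to1$ pointwise, $\omega_n^{3/2}\nabla f_n$ converges weakly in $L^2$ to $\nabla f$. So $\|\nabla f\|_2^2\le\liminf D_n(f_n)$. The other three terms in \eqref{contra} are continuous on $L^r$. Passing to the limit and using \eqref{coer}, we obtain
$$
\|\nabla f\|_2^2+\eta\|f\|_r^q\le\lambda P(f)+\delta\|f\|_r^\ell\le\|\nabla f\|_2^2 ,
$$
which contradicts $f\neq0$.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{pfNLS}

We take the weight $a(x)=R\sqrt{R^2+|x|^2}$. Its derivatives of every positive order are bounded. With $\omega=\omega_R$, we have $\nabla a=\omega x$. The Hessian $D^2a=(a_{jk})$ has the eigenvalue $\omega^3$ in the radial direction and $\omega$ in the others, and
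$$
-R^2\Delta^2a=(N-1)(N-3)\,\omega^3+6(N-3)\,\omega^5+15\,\omega^7 .
$$
Since $N\ge3$, it follows that
\begin{equation}\label{weight}
|\nabla a|\le R,\qquad\omega_R^3\,\mathrm{Id}\le D^2a\le\mathrm{Id},\qquad\Delta a\le N,\qquad\Delta^2a\le0 .
\end{equation}
For $f\in W^{1,r}$ define
$$
Af=2\nabla a\cdot\nabla f+(\Delta a)f,\qquad\mathcal N(f)=\Re\int\overline{F(f)}\,Af\,dx .
$$
The following standard identity holds for both equations. Subscripts $j,k$ denote derivatives and are summed when repeated.

\begin{lemma}[Morawetz identity]\label{morid}
Let $\mathcal M(t)=2\Im\int\bar u\,\nabla a\cdot\nabla u\,dx$. Then
$$
\mathcal M(T)-\mathcal M(0)=\int_0^T\Big(\int\big(4a_{jk}u_j\bar u_k-|u|^2\Delta^2a\big)\,dx-2\mathcal N(u)\Big)\,dt .
$$
\end{lemma}

\begin{proof}
Let $w$ and $G$ be the convolutions of $u$ and $F(u)$ with a mollifier in $x$. Then $w$ is $C^1$ in time with values in every $H^m$, and $w_t=i(\Delta w+G)$. The operator $A$ is skew-symmetric, so
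$$
\frac d{dt}\,2\Im\int\bar w\,\nabla a\cdot\nabla w
=\frac d{dt}\Im\int\bar w\,Aw=-2\Re\int(\Delta\bar w+\bar G)\,Aw .
$$
Integration by parts gives
\begin{align*}
-2\Re\int\Delta\bar w\,Aw
&=\int\Big(4a_{jk}w_j\bar w_k+2\dv\big(|\nabla w|^2\nabla a\big)+\nabla\Delta a\cdot\nabla|w|^2\Big)\\
&=\int\big(4a_{jk}w_j\bar w_k-|w|^2\Delta^2a\big).
\end{align*}
Now integrate over $[0,T]$ and remove the mollifier. Every term converges, because $w\to u$ in $C_tH^1\cap L^q_tW^{1,r}$ and $G\to F(u)$ in $L^{q'}_tL^{r'}$ on $[0,T]$.
\end{proof}

For \eqref{NLS} we have $\Re\big(\overline{F(f)}Af\big)=\frac2{p+1}\nabla a\cdot\nabla|f|^{p+1}+|f|^{p+1}\Delta a$. Integrating by parts, we find $\mathcal N(f)=\frac{p-1}{p+1}\int|f|^{p+1}\Delta a\,dx$. Since $\Delta a\le N$ and $2\lambda=\frac{N(p-1)}{p+1}$, this gives
\begin{equation}\label{Nbound}
\mathcal N(f)\le2\lambda P(f)\qquad\text{for all }f\in W^{1,r}\text{ and }R>0 .
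\end{equation}

\begin{proposition}[Global Morawetz estimate]\label{global}
There is $C$, depending only on $M[u_0]$ and $E[u_0]$, such that
$$
\int_0^\infty\|u(t)\|_r^q\,dt\le C .
$$
\end{proposition}

\begin{proof}
By Lemma \ref{trap}, $u(t)\in\K$ for all $t$. Let $C_0$ be the constant of Lemma \ref{long}. Put $\eta=\delta/(2C_0)$, and fix $R$ as in Lemma \ref{wcoer}. We have $|\mathcal M(t)|\le2Rm_0m_1$. So Lemma \ref{morid}, \eqref{weight} and \eqref{Nbound} give
$$
\int_0^T\big(D_R(u)-\lambda P(u)\big)\,dt\le\frac{\mathcal M(T)-\mathcal M(0)}4\le Rm_0m_1 .
$$
Let $X(T)=\int_0^T\|u\|_r^q\,dt$, which is finite. By Lemma \ref{wcoer},
$$
\delta\int_0^T\|u\|_r^\ell\,dt\le Rm_0m_1+\eta X(T).
$$
Inserting this into Lemma \ref{long} yields
$$
X(T)\le C_0+\frac{C_0Rm_0m_1}\delta+\frac12X(T).
$$
Thus $X(T)$ is bounded independently of $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
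By Lemma \ref{trap}, $u$ is global and bounded in $H^1$. By Proposition \ref{global} and Lemma \ref{scat}, it scatters as $t\to+\infty$. The solution $\bar u(-t)$ satisfies the same hypotheses, which gives scattering as $t\to-\infty$.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{pfgH}

The only step above that was specific to \eqref{NLS} is the inequality \eqref{Nbound}. We now prove it for the nonlocal nonlinearity.

\begin{lemma}\label{NgH}
The inequality \eqref{Nbound} holds for \eqref{gH}.
\end{lemma}

\begin{proof}
Let $h=|f|^p\in W^{1,b}$ and $W=|x|^{-(N-\gamma)}\ast h\in L^{b'}$, so that $P(f)=\int Wh$. Since $\Re\big(\overline{F(f)}Af\big)=W\big(\frac2p\nabla a\cdot\nabla h+h\Delta a\big)$, we have
\begin{equation}\label{split}
\mathcal N(f)=\frac{p-2}p\int Wh\,\Delta a\,dx+\frac2p\int W\dv(h\nabla a)\,dx .
\end{equation}
The first integral is at most $NP(f)$, and its coefficient is nonnegative.

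For the second, let $K_\eps(x)=(\eps+|x|^2)^{-(N-\gamma)/2}$. Both $K_\eps$ and $|\nabla K_\eps|$ are at most $C_\eps|x|^{-(N-\gamma)}$, so $K_\eps\ast h\in W^{1,b'}$ by \eqref{HLS}. Integrating by parts and symmetrizing in $x$ and $y$, we get
\begin{multline*}
\int(K_\eps\ast h)\dv(h\nabla a)\,dx\\
=\frac{N-\gamma}2\iint\frac{(\nabla a(x)-\nabla a(y))\cdot(x-y)}{\eps+|x-y|^2}\,K_\eps(x-y)h(x)h(y)\,dx\,dy .
\end{multline*}
The fraction is at most $1$ because $D^2a\le\mathrm{Id}$. Hence the right side is at most $\frac{N-\gamma}2P(f)$. As $\eps\downarrow0$ we have $K_\eps\ast h\uparrow W$, so by dominated convergence the same bound holds for the second integral in \eqref{split}. Altogether,
$$
\mathcal N(f)\le\frac{N(p-2)+N-\gamma}p\,P(f)=2\lambda P(f).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Sections \ref{pre} and \ref{var} and Lemma \ref{morid} apply to \eqref{gH}, and Lemma \ref{NgH} provides \eqref{Nbound}. The proofs of Proposition \ref{global} and Theorem \ref{main1} use nothing else, so they apply to \eqref{gH} word for word.
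\end{proof}

\end{document}
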